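\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Coarsening in three or more dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider zero-temperature Glauber dynamics for the Ising ferromagnet on $\Z^d$, $d\ge3$, started from fair coin tosses, and prove that in no dimension can it settle into a state with short-range correlations. For every $\alpha>d-2$, the correlation length of order $\alpha$ tends to infinity with time; on $\Z^3$ this includes the usual second-moment correlation length. We also show that either every spin flips infinitely often, or the fraction of spins that have not yet flipped tends to a positive limit with an error that is not $O(t^{-\gamma})$ for any $\gamma>d-1$. Which alternative holds remains open. The proofs rest on an extension of Schonmann's theorem on bootstrap percolation to positively associated initial sets.
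\end{abstract}

\section{Introduction}

A ferromagnet quenched from infinite to zero temperature is expected to coarsen, meaning that order develops on ever larger length scales. The basic lattice model for this is the majority dynamics on $\{-1,1\}^{\Z^d}$, with ties decided at random and with independent symmetric initial spins. Its long-time behavior is understood, even qualitatively, only in low dimensions. Every spin flips infinitely often when $d=1$ \cite{A83} and when $d=2$ \cite{NNS00}. For $d\ge3$ it is not known whether any site fixates. The available theorems in these dimensions concern biased initial spins, for which all sites fixate at the favored sign if the bias is strong enough \cite{FSS02,M11}.

The new difficulty for $d\geq3$ is the abundance of sponge-like configurations, in which the two signs interpenetrate and the energy cannot be lowered. Simulations on finite cubes end in such sponges \cite{OKR11}. Simulations for $d>4$ suggest that a positive fraction of the spins never flip \cite{S94}, a phenomenon known as blocking. Newman and Stein \cite{NS99} found other systems in which blocking occurs and that fraction converges exponentially fast, and they raised the possibility that on $\Z^d$ the convergence is only like a power. As a step towards $\Z^3$, Damron, Kogan, Newman and Sidoravicius \cite{DKNS13a,DKNS13b} determined which slabs $\Z^2\times\{0,\dots,k-1\}$ fixate. Their arguments use finite sets of spins that hold one another in place, and $\Z^d$ has no such sets.

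To our knowledge, nothing so far has excluded the simplest scenario for $d\ge3$, in which the system freezes quickly into a sponge with a finite correlation length. We exclude it in every dimension. This falls short of deciding whether sites fixate, since it leaves open a frozen state that has slowly decaying correlations and is approached slowly.

The idea is that a sponge with short-range correlations contains, somewhere, a large plus cube which the rest of the sponge enables to grow forever. This is a statement about bootstrap percolation, a process already compared with coarsening in \cite{FSS02,DKNS13a}. The closest earlier work is \cite{DEKNS15}, where an independent set of sites is frozen at $+1$ by hand and a theorem of Schonmann \cite{S92} is applied to it. Here the growth must be supported by a set that the dynamics itself produces, so we need a version of that theorem without independence.

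\subsection{The model and definitions}

Throughout, $d\ge3$, $|x|$ is the $\ell^\infty$ norm and $u_1,\dots,u_d$ are the unit coordinate vectors. The initial spins $\sigma_x(0)$, $x\in\Z^d$, are independent and equal $+1$ with probability $p$. Each site carries an independent rate-one Poisson clock, and each ring comes with an independent fair coin with values $\pm1$. When the clock at $x$ rings, $\sigma_x$ takes the sign of the majority of its $2d$ neighbors, or the value of the coin if there is a tie. Trajectories are right-continuous, and $\P$ denotes their law. A site \emph{fixates} if it flips only finitely often.

In a given configuration, call a flip of $x$ \emph{legal} if at least $d$ neighbors disagree with $x$, and \emph{energy-lowering} if at least $d+1$ do. A configuration is \emph{terminal} if no finite sequence of legal flips starting from it contains an energy-lowering flip. We write $\mu_t$ for the law of $\sigma(t)$ and call any weak limit of $\mu_{t_n}$, with $t_n\to\infty$, a \emph{limit state}. The point masses on the two constant configurations are $\delta_+$ and $\delta_-$.

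A family of random variables is \emph{associated} if any two bounded increasing functions of finitely many of them have nonnegative covariance. A random set is associated if its indicator variables are. Association is preserved by increasing maps and weak limits. By a theorem of Harris \cite{H77} (see also \cite[Section II.2]{L85}), for an attractive spin system with an associated initial law,
\begin{equation}\label{eq:harris}
\text{the family }(\sigma_x(t):x\in\Z^d,\ t\ge0)\text{ is associated}\ .
\end{equation}
This applies to our dynamics, because the update rule is increasing in the neighboring spins.

We also need the usual bound on the speed of propagation. Given $x$ and an integer $r\ge1$, let $\sigma^{x,r}$ be the process in which the clocks at sites $y$ with $|y-x|\ge r$ are ignored. Its trajectory at $x$ depends only on the initial spins, clocks and coins within distance $r$ of $x$. If this trajectory differs from the true one by time $t$, then tracing the disagreement backwards gives a nearest-neighbor path $x,y_1,\dots,y_r$ along which the clocks at $y_r,\dots,y_1$ ring in that order before time $t$. Therefore
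\begin{equation}\label{eq:speed}
\P\big(\sigma^{x,r}_x(s)\ne\sigma_x(s)\text{ for some }s\le t\big)\le\frac{(2dt)^r}{r!}\ .
\end{equation}

\section{Main results}

The first theorem is about correlations in space. For a translation-invariant associated measure $\mu$ on $\{-1,1\}^{\Z^d}$, put
\[
G_\mu(x)=\Cov_\mu(\sigma_0,\sigma_x)\ge0\ ,\qquad M_\alpha(\mu)=\sum_{x\in\Z^d}|x|^\alpha G_\mu(x)\ .
\]
For $p=1/2$, the \emph{correlation length of order $\alpha$} at time $t$ is
\[
\xi_\alpha(t)=\left(\frac{\sum_x|x|^\alpha\,\E[\sigma_0(t)\sigma_x(t)]}{\sum_x\E[\sigma_0(t)\sigma_x(t)]}\right)^{1/\alpha}.
\]
Both sums converge by \eqref{eq:speed}.

\begin{thm}\label{thm:space}
Let $\alpha>d-2$. For any $p$, every limit state $\mu$ other than $\delta_+$ and $\delta_-$ has $M_\alpha(\mu)=\infty$. For $p=1/2$,
\[
\lim_{t\to\infty}\xi_\alpha(t)=\infty\ .
\]
\end{thm}

Thus for $p=1/2$ no limit state has exponentially decaying correlations, and on $\Z^3$ the second-moment correlation length $\xi_2(t)$ diverges. Since $\xi_\alpha$ is sensitive to the tail of the two-point function, the theorem does not assert that the density of disagreeing edges tends to zero.

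The second theorem is about convergence in time. Let $\pi(t)$ be the persistence probability, that is, the probability that the origin does not flip during $[0,t]$, and let $\pi(\infty)$ be its limit. Let $\tau\in[0,\infty]$ be the supremum of the times at which the origin flips, with $\tau=0$ if there are none.

\begin{thm}\label{thm:time}
Let $p=1/2$. Exactly one of the following holds.
\begin{enumerate}
\item Almost surely, every site flips infinitely often.
\item $\pi(\infty)>0$, and $\displaystyle\limsup_{t\to\infty}t^\gamma\,(\pi(t)-\pi(\infty))=\infty$ for every $\gamma>d-1$.
\end{enumerate}
In either case $\E\tau^\gamma=\infty$ for every $\gamma>d-1$.
\end{thm}

So if blocking does occur in high dimensions, it cannot be of the exponential kind found in \cite{NS99}. Conversely, to prove that no site of $\Z^d$ fixates, it is enough to show that $\pi(t)$ converges faster than some power $t^{-\gamma}$ with $\gamma>d-1$, without identifying the limit.

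Both theorems follow from a result on bootstrap percolation. The \emph{closure} $[X]$ of a set $X\subset\Z^d$ is obtained by repeatedly adding every site that has at least $d$ neighbors in the current set. Schonmann \cite{S92}, extending van Enter's planar argument \cite{VE87}, proved that $[X]=\Z^d$ almost surely when $X$ is an i.i.d.\ set of positive density.

To state the condition that replaces independence, let $\Z^I$ be the subgroup generated by $\{u_i:i\in I\}$, for $I\subset\{1,\dots,d\}$, and let
\[
\Lambda_I(n)=\{x\in\Z^I:0\le x_i<n\text{ for all }i\in I\}\ .
\]
Write $A+v$ for the translate of an event $A$ by $v$. A translation-invariant random set $X$ \emph{decouples with exponent $\gamma$} if there is a constant $C$ with the following property. Whenever $1\le k=|I|\le d-1$, $n\ge1$, $S\subset\Lambda_I(n)$ and $A$ is an increasing event determined by $X\cap S$, there exists $v\in\Z^I$, with $2n\le v_i<3n$ for all $i\in I$, such that
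\begin{equation}\label{eq:decouple}
\Cov(\one_A,\one_{A+v})\le Cn^{-\gamma}\big(n^{k-1}+|S|^2n^{1-k}\big)\ .
\end{equation}

\begin{thm}\label{thm:boot}
Let $X\subset\Z^d$ be a translation-invariant, ergodic and associated random set with $\P(0\in X)>0$. If $X$ decouples with some exponent $\gamma>d-1$, then $[X]=\Z^d$ almost surely.
\end{thm}

Some hypothesis on the decay of correlations is needed. If the hyperplanes $\{x_1=m\}$ are given independent fair signs, the resulting measure is ergodic and associated, but no flip is legal and the set of plus spins is its own closure.

We prove Theorems~\ref{thm:space} and \ref{thm:time} in the next two sections, and Theorem~\ref{thm:boot} in Section~\ref{sec:boot}.

\section{Proof of Theorem~\ref{thm:space}}

The first lemma contains all that we need from the dynamics. The energy estimate in its proof is due to Nanda, Newman and Stein \cite{NNS00}.

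\begin{lma}\label{lma:limit}
Every limit state is translation-invariant, associated and supported on terminal configurations.
\end{lma}

\begin{proof}
The first two properties hold for each $\mu_t$, by \eqref{eq:harris}, and pass to the limit. For the third, let
\[
b(t)=\sum_{i=1}^d\P(\sigma_0(t)\ne\sigma_{u_i}(t))\ ,
\]
and let $D(t)$ be the number of neighbors that disagree with the origin at time $t$. A flip of the origin changes the number of disagreeing edges by $2d-2D(t)$. By translation invariance,
\[
b'(t)=-\E\big[(2D(t)-2d)\one_{\{D(t)>d\}}\big]\le-2\,\P(D(t)>d)\ .
\]
Hence the expected total number of energy-lowering flips at a site is at most $d/2$. In particular the expected number during $[t,t+1]$, which we call $\epsilon(t)$, tends to zero.

Fix a finite sequence of sites $x_1,\dots,x_m$. Let $U$ be the cylinder set of configurations from which flipping these sites in order is legal, with the last flip energy-lowering. Given $\sigma(t)\in U$, there is conditional probability at least some $c>0$, not depending on $t$, that the only rings during $[t,t+1]$ at these sites and their neighbors are at $x_1,\dots,x_m$ in this order, with coins that produce the flips. So $c\,\mu_t(U)\le\epsilon(t)$, and $U$ has probability zero in every limit state. The non-terminal configurations form a countable union of such sets $U$.
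\end{proof}

For the rest of this section, $X=\{x:\sigma_x=+1\}$.

\begin{lma}\label{lma:moment}
Let $\mu$ be translation-invariant and associated, with $M_\alpha(\mu)<\infty$ for some $\alpha>0$. Then under $\mu$, the set $X$ is ergodic and decouples with exponent $\alpha+1$.
\end{lma}

\begin{proof}
We begin with a standard covariance inequality (see \cite{L72,N80}). Let $A$ and $B$ be increasing events determined by the spins in finite sets $S$ and $T$, and put $N_S=|X\cap S|$ and $N_T=|X\cap T|$. The functions $N_S-\one_A$ and $N_T-\one_B$ are increasing, so
\[
\Cov(N_S,N_T)-\Cov(\one_A,\one_B)=\Cov(N_S-\one_A,N_T)+\Cov(\one_A,N_T-\one_B)\ge0\ .
\]
In other words,
\begin{equation}\label{eq:cov}
0\le\Cov(\one_A,\one_B)\le\frac14\sum_{x\in S,\,y\in T}G_\mu(y-x)\ .
\end{equation}
Indicators of increasing cylinder events span the local functions, and $G_\mu(z)\to0$ as $|z|\to\infty$. So \eqref{eq:cov} shows that $\mu$ is mixing, and hence ergodic.

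Now let $I,k,n,S$ and $A$ be as in the definition of decoupling. There are $n^k$ allowed vectors $v$, and each satisfies $|y+v-x|\ge n$ for all $x,y\in S$. Summing \eqref{eq:cov} over them gives
\[
\sum_v\Cov(\one_A,\one_{A+v})\le|S|^2\sum_{|z|\ge n}G_\mu(z)\le M_\alpha(\mu)\,|S|^2n^{-\alpha}\ .
\]
The smallest term on the left is therefore at most $M_\alpha(\mu)\,n^{-(\alpha+1)}|S|^2n^{1-k}$.
\end{proof}

Next we show that the plus spins cannot take over space without lowering the energy somewhere.

\begin{lma}\label{lma:terminal}
Let $\mu$ be translation-invariant and supported on terminal configurations. If $[X]=\Z^d$ almost surely, then $\mu=\delta_+$.
\end{lma}

\begin{proof}
Build $[X]$ in rounds, adding in each round all sites with at least $d$ neighbors in the current set. Let $T(x)<\infty$ be the round in which $x$ is added, with $T=0$ on $X$. For $x\notin X$, let $Y(x)$ be the set of neighbors $y$ of $x$ with $T(y)\le T(x)$.

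We claim that $|Y(x)|\le d$. By induction on $T(y)$, any site $y$ can be made plus by finitely many legal flips from minus to plus, involving only $y$ and sites $z$ with $T(z)<T(y)$. Such flips remain legal when other spins have been made plus. We can therefore make all of $Y(x)$ plus by finitely many legal flips, without flipping $x$. If $|Y(x)|>d$, the flip of $x$ would then be energy-lowering. This proves the claim.

Consider an edge that is not contained in $X$, and let $x$ be an endpoint at which $T$ is maximal. Then $x\notin X$, and the other endpoint belongs to $Y(x)$. So in any box $\Lambda$, the number of edges not contained in $X$ is at most $d\,|\Lambda\setminus X|$. Taking expectations, dividing by $|\Lambda|$ and letting $\Lambda\uparrow\Z^d$, we obtain
\[
\sum_{i=1}^d\mu\big(0\notin X\text{ or }u_i\notin X\big)\le d\,\mu(0\notin X)\ .
\]
Each term on the left is at least $\mu(0\notin X)=\mu(u_i\notin X)$, so all are equal to this number. It follows that $\sigma_0=\sigma_{u_i}$ almost surely for each $i$. Thus $\sigma$ is almost surely constant, and the constant is $+1$ because $[X]$ is nonempty.
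\end{proof}

We can now prove the theorem. Let $\mu\ne\delta_-$ be a limit state with $M_\alpha(\mu)<\infty$. Then $\mu(0\in X)>0$. Since $\alpha+1>d-1$, Lemmas~\ref{lma:limit} and \ref{lma:moment} allow us to apply Theorem~\ref{thm:boot}, which gives $[X]=\Z^d$ almost surely. By Lemma~\ref{lma:terminal}, $\mu=\delta_+$. This is the first assertion.

Now let $p=1/2$, and suppose that $\xi_\alpha(t_n)\le R$ along some sequence $t_n\to\infty$. Put $\chi_n=\sum_xG_{\mu_{t_n}}(x)$. As $\alpha>1$, Markov's inequality shows that the sites with $|x|>2R$ contribute at most $\chi_n/2$ to this sum. Every other site contributes at most $1$, so $\chi_n\le2(4R+1)^d$ and
\[
M_\alpha(\mu_{t_n})\le2R^\alpha(4R+1)^d\ .
\]
By compactness and Fatou's lemma, some limit state $\mu$ has $M_\alpha(\mu)<\infty$. It must be $\delta_+$ or $\delta_-$, whereas $\mu(\sigma_0=+1)=1/2$ by symmetry. This contradiction completes the proof.

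\begin{remark}
The first assertion used only the three properties in Lemma~\ref{lma:limit}. It therefore holds for every translation-invariant associated initial law, for instance the free Ising state at any temperature.

It also applies to thick slabs. Take $p=1/2$, and let $\nu_k$ be any limit state of the dynamics on the periodic slab $\Z^{d-1}\times(\Z/k\Z)$, or on the torus $(\Z/k\Z)^d$, regarded as a measure on periodic configurations on $\Z^d$. Then for $\alpha>d-2$,
\[
\lim_{k\to\infty}\sum_{|x|\le k/2}|x|^\alpha G_{\nu_k}(x)=\infty\ .
\]
Indeed, the proof of Lemma~\ref{lma:limit} works on these graphs, and gives $\nu_k(U)=0$ for each fixed $U$ once $k$ is large. So every weak limit point of $(\nu_k)$ has the three properties and is symmetric under a global spin flip, and Fatou's lemma applies as above.
\end{remark}

\section{Proof of Theorem~\ref{thm:time}}

In this section $p=1/2$ and
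\[
X=\{x:\sigma_x(t)=+1\text{ for all }t\ge0\}\ .
\]
This set is a translation-equivariant function of an i.i.d.\ family, so it is translation-invariant and ergodic. By right-continuity, it is enough to use rational times in its definition, so it is associated by \eqref{eq:harris}. By symmetry, $\P(0\in X)=\pi(\infty)/2$.

\begin{lma}\label{lma:closure}
Almost surely, every site of $[X]$ has spin $+1$ at arbitrarily large times.
\end{lma}

\begin{proof}
For distinct sites $y_1,\dots,y_m$, consider the event that during $[n,n+1]$ each of their clocks rings exactly once, in this order, with all coins equal to $+1$. These events are independent as $n$ varies and have the same positive probability. So almost surely they occur infinitely often, simultaneously for all finite sequences of distinct sites.

If $x\in[X]\setminus X$, there are distinct sites $y_1,\dots,y_m=x$ such that each $y_l$ has at least $d$ neighbors in $X\cup\{y_1,\dots,y_{l-1}\}$. Whenever the corresponding event occurs, each $y_l$ in turn takes the value $+1$ and keeps it until time $n+1$.
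\end{proof}

\begin{lma}\label{lma:persist}
If $\pi(t)-\pi(\infty)=O(t^{-\gamma})$ for some $\gamma>0$, then $X$ decouples with exponent $\gamma$.
\end{lma}

\begin{proof}
Let $I,k,n,S$ and $A$ be as in the definition. We may assume that $n\ge2$. Put $r=\lfloor n/2\rfloor$ and $t=r/(4de)$, so that the right side of \eqref{eq:speed} is at most $2^{-r}$. Define
\[
X'=\{x:\sigma_x^{x,r}(s)=+1\text{ for all }s\le t\}\ .
\]
For each $x$, the probability that $x$ lies in exactly one of $X$ and $X'$ is at most
\[
\pi(t)-\pi(\infty)+2^{-r}\le Cn^{-\gamma}\ .
\]
Let $A'$ be the event $A$ evaluated on $X'$ in place of $X$. Then $\P(A\,\triangle\,A')\le C|S|n^{-\gamma}$.

Take $v=2n\sum_{i\in I}u_i$. The sets $S$ and $S+v$ are at distance greater than $2r$, so $A'$ and $A'+v$ are independent. Hence
\[
\Cov(\one_A,\one_{A+v})\le4\,\P(A\,\triangle\,A')\le4C|S|n^{-\gamma}\ .
\]
This implies \eqref{eq:decouple}, because $2|S|\le n^{k-1}+|S|^2n^{1-k}$.
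\end{proof}

The two alternatives of the theorem clearly exclude each other. Suppose that the first fails. By translation invariance and symmetry, there is an integer $T$ such that the origin is plus throughout $[T,\infty)$ with positive probability. It is plus throughout $[0,T]$ with probability at least $e^{-T}/2$. These two events are positively correlated by \eqref{eq:harris}, so $\P(0\in X)>0$ and $\pi(\infty)>0$. (That fixation implies positive persistence was also observed in \cite{DL23}.)

Suppose in addition that $\pi(t)-\pi(\infty)=O(t^{-\gamma})$ for some $\gamma>d-1$. By Lemma~\ref{lma:persist} and Theorem~\ref{thm:boot}, $[X]=\Z^d$ almost surely. By Lemma~\ref{lma:closure}, the probability that the origin is minus at all times is then zero. But this probability is $\pi(\infty)/2>0$. So the second alternative holds.

Finally, suppose that $\E\tau^\gamma<\infty$ for some $\gamma>d-1$. Then the first alternative fails. So does the second, because
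\[
\pi(t)-\pi(\infty)\le\P(\tau>t)\le t^{-\gamma}\,\E\tau^\gamma\ .
\]
This is impossible, and the theorem is proved.

\section{Proof of Theorem~\ref{thm:boot}}\label{sec:boot}

As in \cite{S92}, we argue by induction on the dimension of the faces along which a cube grows. The event that a $k$-dimensional face of side $n$ gets filled depends on $n^k$ sites, which is too many for \eqref{eq:decouple} to be useful. We replace it by a sufficient condition that involves only slightly more than $n^{k-1}$ sites.

An \emph{$I$-cube of side $n$} is a translate $Q$ of $\Lambda_I(n)$. We say that $Q$ is \emph{spanned} if, starting from $X\cap Q$ and repeatedly adding sites of $Q$ that have at least $|I|$ neighbors in the current set, we obtain all of $Q$. When $I$ is empty, $Q$ is a single site and is always spanned. When $|I|=d$, a spanned cube is contained in $[X]$.

Choose an integer $K\ge4$ so large that $\eta=\log2/\log K$ satisfies $\gamma-2\eta>d-1$, and put
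\[
n_j=K^j\ ,\qquad\theta_k=\gamma-2\eta-(k-1)\ .
\]
Then $\theta_k>0$ for $k\le d$, and $\theta_k=\theta_{k-1}-1$.

\begin{lma}\label{lma:grow}
Let $|I|=k\ge1$, and suppose that $v+\Lambda_I(n)\subset\Lambda_I(Kn)$. There is a deterministic family of at most $kK^kn$ cubes of side $n$ in $\Lambda_I(Kn)$, each an $(I\setminus\{i\})$-cube for some $i\in I$, with the following property. If $v+\Lambda_I(n)$ and all cubes in the family are spanned, then $\Lambda_I(Kn)$ is spanned.
\end{lma}

\begin{proof}
Start with the box $v+\Lambda_I(n)$ and treat the directions $i\in I$ one after another. In direction $i$, add layers of thickness one to the two ends of the box until its $i$-th side is $\{0,\dots,Kn-1\}$. Each side of such a layer in a direction of $I\setminus\{i\}$ has length $n$ or $Kn$. The layer is therefore a disjoint union of at most $K^{k-1}$ $(I\setminus\{i\})$-cubes of side $n$, and we put these in the family. There are at most $kKn$ layers in all.

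Suppose that the current box has been filled. Every site of the next layer has a neighbor in it, and so needs only $k-1$ occupied neighbors within the layer in order to be added. If the cubes making up the layer are spanned, the layer is filled too.
\end{proof}

A \emph{witness of level $j$ for $I$} is an increasing event that implies that $\Lambda_I(n_j)$ is spanned and that is determined by $X\cap S$ for a specified set $S\subset\Lambda_I(n_j)$. Its \emph{size} is $|S|$. We will prove the following statement for $0\le k\le d-1$.

\medskip\noindent
$(H_k)$ \emph{There is a constant $C$ such that, for all $I$ with $|I|=k$ and all $j\ge0$, some witness of level $j$ for $I$ has size at most $Cn_j^{k-1+\eta}$ and probability at least $1-Cn_j^{-\theta_k}$.}

\medskip\noindent
For $k=0$ we take the sure event, of size zero.

Now let $|I|=k$, with $1\le k\le d$, and assume $(H_{k-1})$. For $j\ge0$ and $v+\Lambda_I(n_j)\subset\Lambda_I(n_{j+1})$, take the family in Lemma~\ref{lma:grow} with $n=n_j$. Translate to each of its cubes the witness given by $(H_{k-1})$, and let $F(j,v)$ be the intersection of the resulting events. This is an increasing event. On it, $\Lambda_I(n_{j+1})$ is spanned provided that $v+\Lambda_I(n_j)$ is. Counting the cubes in the family, we find a constant $C_1$ such that
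\begin{equation}\label{eq:F}
\begin{gathered}
F(j,v)\text{ depends on at most }C_1n_j^{k-1+\eta}\text{ sites of }\Lambda_I(n_{j+1})\ ,\\
\P(F(j,v)^c)\le C_1n_j^{-\theta_k}\ .
\end{gathered}
\end{equation}
When $k=1$, $F(j,v)$ is the sure event and depends on no sites.

We first grow a single seed. This gives witnesses of the right size whose probability may be small, but does not tend to zero.

\begin{lma}\label{lma:seed}
Let $1\le k=|I|\le d$ and assume $(H_{k-1})$. There are constants $c\in(0,1)$, $C_2$ and $j_1$, and events $B_{j_1}\supset B_{j_1+1}\supset\cdots$, such that $B_j$ is a witness of level $j$ for $I$, with size at most $C_2n_j^{k-1+\eta}$ and probability at least $c$.
\end{lma}

\begin{proof}
By \eqref{eq:F}, we can choose $j_1$ with $\sum_{l\ge j_1}\P(F(l,0)^c)\le1/2$. For $j\ge j_1$, let
\[
B_j=\{\Lambda_I(n_{j_1})\subset X\}\cap\bigcap_{j_1\le l<j}F(l,0)\ .
\]
This is a witness of level $j$. Its size is at most $n_{j_1}^k+C_1\sum_{l<j}n_l^{k-1+\eta}$, which is of the required order. By association,
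\[
\P(B_j)\ge\tfrac12\,\P(0\in X)^{n_{j_1}^k}\ ,
\]
and we let $c$ be the right side.
\end{proof}

We then improve the probability by allowing two attempts at each scale.

\begin{lma}\label{lma:boost}
If $1\le k\le d-1$, then $(H_{k-1})$ implies $(H_k)$.
\end{lma}

\begin{proof}
Fix $I$ with $|I|=k$. Let $j_0\ge j_1$ be a level to be chosen below, and put $E_{j_0}=B_{j_0}$. Given a witness $E_j$ of level $j\ge j_0$, let $v_j$ be a vector satisfying \eqref{eq:decouple} for $A=E_j$ and $n=n_j$. Since $K\ge4$, we have $v_j+\Lambda_I(n_j)\subset\Lambda_I(n_{j+1})$. So
\[
E_{j+1}=\big(E_j\cup(E_j+v_j)\big)\cap F(j,0)\cap F(j,v_j)
\]
is a witness of level $j+1$.

Write the size of $E_j$ as $a_jn_j^{k-1+\eta}$, and recall that $K^\eta=2$. If $k=1$, the size at most doubles at each step, so $a_{j+1}\le a_j$. If $k\ge2$, then \eqref{eq:F} gives
\[
a_{j+1}\le\frac{2a_j+2C_1}{2K^{k-1}}\le\max\{a_j,C_1\}\ .
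\]
In both cases $a_j\le\max\{C_1,C_2\}$ for all $j\ge j_0$, whatever the choice of $j_0$. With this bound on the size, the right side of \eqref{eq:decouple} is at most a constant times
\[
n_j^{-\gamma}\,n_j^{k-1+2\eta}=n_j^{-\theta_k}\ .
\]

Let $f_j=\P(E_j^c)$. The probability that both $E_j$ and $E_j+v_j$ fail is $f_j^2+\Cov(\one_{E_j},\one_{E_j+v_j})$. Using \eqref{eq:F} again, we obtain
\begin{equation}\label{eq:recursion}
f_{j+1}\le f_j^2+C_3n_j^{-\theta_k}\qquad(j\ge j_0)\ ,
\end{equation}
where $C_3$ does not depend on $j_0$.

Choose $j_0$ so large that $C_3n_{j_0}^{-\theta_k}\le c(1-c)$. Since $f_{j_0}\le1-c$, induction on \eqref{eq:recursion} gives $f_j\le1-c$ for all $j\ge j_0$. Then $f_{j+1}\le(1-c)f_j+C_3n_j^{-\theta_k}$, and so $f_j\to0$. For all large $j$ we therefore have $f_j\le K^{-\theta_k}/2$, and \eqref{eq:recursion} yields
\[
n_{j+1}^{\theta_k}f_{j+1}\le\tfrac12\,n_j^{\theta_k}f_j+C_3K^{\theta_k}\ .
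\]
Hence $n_j^{\theta_k}f_j$ is bounded. For the finitely many levels $j<j_0$, we use the witness $\{\Lambda_I(n_j)\subset X\}$ and enlarge the constant. As there are finitely many choices of $I$, this proves $(H_k)$.
\end{proof}

By induction, $(H_{d-1})$ holds, so we may apply Lemma~\ref{lma:seed} with $I=\{1,\dots,d\}$. The event $\bigcap_jB_j$ has probability at least $c$, and on it $[X]$ contains the orthant $\{0,1,2,\dots\}^d$. By ergodicity, $[X]$ almost surely contains some translate of this orthant. Consequently $\P((n,\dots,n)\in[X])\to1$ as $n\to\infty$. By translation invariance, $\P(x\in[X])$ does not depend on $x$, so it equals $1$. This proves Theorem~\ref{thm:boot}.

\end{document}
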